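\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Proximal Regret by a Cyclic Shift:\\ A Simpler Analysis of Online Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Daskalakis, Luo, Wei, and Zheng showed that Online Gradient Descent (GD) has
$O(\sqrt T)$ regret against the proximal operators of all proper lower semi-continuous
functions $f$ at once. Their analysis tracks and bounds a potential, the Moreau envelope
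of $f$. We prove the same regret bound, with the same constants and step sizes, without a
potential. The idea is to pass each round's comparator to the next round, cyclically. This
only permutes the values of $f$, so $f$ cancels, and what remains is the expansion of a
square. The argument applies equally to Mirror Descent. It does not apply to Optimistic
Gradient Descent, which we show can have linear proximal regret with a fixed step size.
\end{abstract}

\section{Introduction}

Regret guarantees connect online learning to equilibrium in games. If no player regrets
any strategy modification from a class $\Phi$, then the empirical distribution of play
approaches the set of $\Phi$-equilibria~\cite{GJ03}. A larger class gives a sharper
prediction, so it matters which classes the commonly used algorithms control.

Online Gradient Descent (GD) was designed to compete with constant
modifications~\cite{Zin03}. Cai, Daskalakis, Luo, Wei, and Zheng~\cite{CDLWZ25} discovered
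that it competes equally well with every \emph{proximal operator}
\[
  \prox_f(x)\in\argmin_{y\in\X}\Big\{f(y)+\tfrac12\norm{y-x}^2\Big\},
\]
even when $f$ is nonconvex and $\prox_f$ is discontinuous. Consequently, GD dynamics in
convex games approach a refinement of coarse correlated equilibria, which they call
proximal correlated equilibria.

The obstacle in proving this is that the comparator $p^t=\prox_f(x^t)$ moves with the
iterate $x^t$. The proof in~\cite{CDLWZ25}, the simplest that we know of, overcomes it in
three stages. It shows that the Moreau envelope of $f$ satisfies a descent inequality,
bounds the range of the envelope using a global minimizer of $f$, and then sums by parts.
Yet neither $f$ nor its envelope appears in the final bound.

\begin{quote}
\textbf{Motivating Question:} Can the regret bound be read off from the definition of a
proximal operator, without constructing and bounding a potential?
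\end{quote}

\subsection{Our Results}

It can, by a single exchange of comparators between rounds.

\begin{quote}
\textbf{Main Result.} We give a self-contained proof of the main theorem
of~\cite{CDLWZ25}, restated in full as Theorem~\ref{thm:main}. The regret bound follows
from two inequalities: the textbook inequality for one projected gradient step, and the
comparison of $p^t$ with $p^{t-1}$ and $p^T$.
\end{quote}

\paragraph{Analysis overview.}
Here is the entire proof of the regret bound for a fixed step size $\eta$, gradients $g^t$,
and a set of diameter $D$. Since $p^t$ minimizes $f+\frac12\norm{\cdot-x^t}^2$, replacing
$(p^1,p^2,\dots,p^T)$ by $(p^T,p^1,\dots,p^{T-1})$ cannot lower the sum of these $T$
objectives. The sum of the values of $f$ does not change. Hence
\[
  \sum_{t=1}^T\norm{x^t-p^t}^2
  \;\le\;\norm{x^1-p^T}^2+\sum_{t=1}^{T-1}\norm{x^{t+1}-p^t}^2
  \;\le\; D^2+\sum_{t=1}^T\norm{x^t-\eta g^t-p^t}^2,
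\]
where the second step holds because projection brings a point no farther from $p^t$.
Expand the last square. The left-hand side cancels, leaving
\[
  \sum_{t=1}^T\ip{g^t,x^t-p^t}\le\frac{D^2}{2\eta}+\frac\eta2\sum_{t=1}^T\norm{g^t}^2 .
\]
For decreasing step sizes, we make the same shift with weight $1/(2\eta_t)$ on round $t$.

\paragraph{What is simpler.}
One exchange inequality replaces all three stages above. We need no auxiliary lemma, no
minimizer of $f$, and no semi-continuity, and we evaluate $f$ only at $p^1,\dots,p^T$.
The earlier proof is already short, so the saving is a few steps rather than pages. The
theorem of~\cite{CDLWZ25} also contains an estimate stated in terms of the envelope. We
prove it by one substitution, which is in substance their argument, but our proof of the
regret bound does not use it. Appendix~\ref{app:comparison} compares the two proofs.

\subsection{Extensions and Discussions}

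\paragraph{Mirror Descent.}
The exchange does not depend on the cost being a squared distance.
Appendix~\ref{app:md} applies it to Bregman divergences.

\paragraph{Optimistic Gradient Descent.}
The shift needs each comparator to be optimal at the point from which the next step is
taken. Optimistic Gradient Descent lacks this property, and~\cite[Section~4]{CDLWZ25}
asks whether it nevertheless has sublinear proximal regret for all lower semi-continuous
$f$. For fixed step sizes the answer is no (Section~\ref{sec:og}).

\subsection{Additional Related Works}

Both ingredients of our proof are classical. The one-step inequality is from
Zinkevich's analysis~\cite{Zin03}. Summing optimality conditions around a cycle so that
prices cancel is the easy direction of the theory of cyclic monotonicity, due to
Rockafellar~\cite{Roc66} and familiar from mechanism design~\cite{Roc87} and optimal
transport~\cite{Vil03}. Building on Gribonval and Nikolova~\cite{GN20},
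\cite[Section~3.2]{CDLWZ25} already characterizes proximal operators as the cyclically
monotone maps, but uses this only to recognize examples. Our contribution is to run the
cycle along the trajectory of GD, with weights, and so obtain the regret bound directly.

The Moreau envelope was used as a potential for subgradient methods by Davis and
Drusvyatskiy~\cite{DD19}. Regret of GD against projection and interpolation maps was
studied in~\cite{CDLWZ24}. Ahunbay~\cite{Ahu24} and Soleymani, Farina, and
Jaillet~\cite{SFJ26} analyze GD against modifications generated by continuous gradient
fields, also by means of potentials. These results include proximal operators of
$\rho$-weakly convex functions with $\rho<1$. Their regularity assumptions exclude the
discontinuous operators allowed in Theorem~\ref{thm:main}.

\section{Preliminary}

Throughout, $\X\subseteq\R^d$ is nonempty, closed, and convex, $\norm{\cdot}$ is the
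Euclidean norm, and $[T]=\{1,\dots,T\}$. The Euclidean projection $\Pi_\X$ satisfies
$\norm{\Pi_\X[y]-p}\le\norm{y-p}$ for all $y\in\R^d$ and $p\in\X$. This standard
fact is the only outside result in the proof of Theorem~\ref{thm:main}.

\begin{definition}[Proximal Operator and Moreau Envelope]
Let $f:\X\to\R\cup\{+\infty\}$ be proper, that is, finite somewhere. Its Moreau envelope is
\[
  M_f(x)=\inf_{y\in\X}\Big\{f(y)+\tfrac12\norm{y-x}^2\Big\}.
\]
A map $\prox_f:\X\to\X$ is a proximal operator of $f$ if $y=\prox_f(x)$ attains this
infimum for every $x\in\X$. Ties may be broken arbitrarily.
\end{definition}

Properness makes $f(\prox_f(x))$ finite. As in~\cite{CDLWZ25}, a statement about $\prox_f$
presupposes that one exists, which is automatic when $\X$ is compact and $f$ is lower
semi-continuous.

\paragraph{Online Learning and Regret.}
In round $t$ the learner plays $x^t\in\X$, and then observes a subgradient $g^t$ at $x^t$
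of a convex loss $\ell^t:\X\to\R$. Starting from any $x^1\in\X$, GD updates
\begin{equation}\tag{GD}
  x^{t+1}=\Pi_\X[x^t-\eta_tg^t].
\end{equation}
Writing $p^t=\prox_f(x^t)$, the \emph{proximal regret} is
$\reg_f^T=\sum_{t=1}^T\big(\ell^t(x^t)-\ell^t(p^t)\big)$.

\section{Online Gradient Descent Minimizes Proximal Regret: A Direct Proof}

\begin{theorem}[{\cite[Theorem 1]{CDLWZ25}}]\label{thm:main}
Run GD on a closed convex set $\X$ with step sizes $\eta_1\ge\dots\ge\eta_T>0$. Take any
proper $f$ and any proximal operator of $f$, and put $p^t=\prox_f(x^t)$. Then
\begin{equation}\label{eq:envelope}
  \reg_f^T\le\sum_{t=1}^T\ip{g^t,x^t-p^t}
  \le\sum_{t=1}^T\frac{M_f(x^t)-M_f(x^{t+1})}{\eta_t}
     +\sum_{t=1}^T\frac{\eta_t}{2}\norm{g^t}^2 .
\end{equation}
If $\X$ has finite diameter $D$, then also
\begin{equation}\label{eq:regret}
  \reg_f^T\le\sum_{t=1}^T\ip{g^t,x^t-p^t}
  \le\frac{D^2}{2\eta_T}+\sum_{t=1}^T\frac{\eta_t}{2}\norm{g^t}^2 .
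\end{equation}
\end{theorem}

\begin{remark}
The iterates do not depend on $f$, so \eqref{eq:regret} holds for all $f$ and all their
proximal operators simultaneously. If $\norm{g^t}\le G$, the choice $\eta_t=D/(G\sqrt T)$
gives $\reg_f^T\le GD\sqrt T$, and $\eta_t=1/\sqrt t$ gives
$\reg_f^T\le(D^2/2+G^2)\sqrt T$. The bounds on $\sum_t\ip{g^t,x^t-p^t}$ hold for
arbitrary vectors $g^t$.
\end{remark}

With decreasing step sizes, later rounds carry more weight. Round $t$ therefore takes over
all the weight of $p^{t-1}$ and fills the rest with $p^T$, the one comparator that has no
next round to go to.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality in each display is the subgradient inequality. Let
$\lambda_t=1/(2\eta_t)$. Squaring $\norm{x^{t+1}-p^t}\le\norm{x^t-\eta_tg^t-p^t}$ gives
\begin{equation}\label{eq:step}
  \ip{g^t,x^t-p^t}\le
  \lambda_t\norm{x^t-p^t}^2-\lambda_t\norm{x^{t+1}-p^t}^2+\tfrac{\eta_t}{2}\norm{g^t}^2 .
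\end{equation}

\emph{Proof of \eqref{eq:regret}.} Set $\lambda_0=0$ and $p^0=p^T$. In the proximal problem
at $x^t$, the point $p^t$ is at least as good as $p^{t-1}$ and as $p^T$. Add these two
comparisons with the nonnegative weights $\lambda_{t-1}$ and $\lambda_t-\lambda_{t-1}$,
and use $\norm{x^t-p^T}\le D$:
\begin{equation}\label{eq:shift}
\begin{aligned}
  \lambda_t\big(2f(p^t)+\norm{x^t-p^t}^2\big)
  \le{}&\lambda_{t-1}\big(2f(p^{t-1})+\norm{x^t-p^{t-1}}^2\big)\\
  &+(\lambda_t-\lambda_{t-1})\big(2f(p^T)+D^2\big).
\end{aligned}
\end{equation}
Sum over $t\in[T]$. On each side the terms involving $f$ total
$2\sum_{t=1}^T\lambda_tf(p^t)$, so they cancel, leaving
\[
  \sum_{t=1}^T\lambda_t\norm{x^t-p^t}^2
  \le\sum_{t=1}^{T-1}\lambda_t\norm{x^{t+1}-p^t}^2+\lambda_TD^2 .
\]
Inserting this into the sum of \eqref{eq:step} over $t\in[T]$ proves \eqref{eq:regret}.

\emph{Proof of \eqref{eq:envelope}.} By definition,
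$\norm{x^t-p^t}^2=2M_f(x^t)-2f(p^t)$ and $\norm{x^{t+1}-p^t}^2\ge2M_f(x^{t+1})-2f(p^t)$.
Substitute into \eqref{eq:step} and sum.
\end{proof}

The proof also shows why proximal regret costs no more than external regret.

\begin{remark}[The Last Comparator Suffices]\label{rem:last}
Keep $\norm{x^t-p^T}^2$ in place of $D^2$ in \eqref{eq:shift}. Then on any closed convex
set, bounded or not,
\[
  \sum_{t=1}^T\ip{g^t,x^t-p^t}\le
  \sum_{t=1}^T(\lambda_t-\lambda_{t-1})\norm{x^t-p^T}^2
  -\lambda_T\norm{x^{T+1}-p^T}^2+\sum_{t=1}^T\frac{\eta_t}{2}\norm{g^t}^2 .
\]
The right-hand side is exactly the classical bound on the regret of GD against the
\emph{fixed} point $p^T$.
\end{remark}

\section{Optimistic Gradient Descent Can Have Linear Proximal Regret}\label{sec:og}

This section is independent of the proof above. Optimistic Gradient Descent
(OG)~\cite{RS13} with step size $\eta$ starts from $w^0\in\X$ and $g^0=0$, and sets
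\begin{equation}\tag{OG}
  x^t=\Pi_\X[w^{t-1}-\eta g^{t-1}],\qquad w^t=\Pi_\X[w^{t-1}-\eta g^t].
\end{equation}
Its steps start from $w^{t-1}$, whereas $p^t$ is optimal at $x^t$. An adversary can
exploit this mismatch near a discontinuity of $\prox_f$.

\begin{proposition}
Let $\X=[-1,1]$, and let $f$ be $0$ on $\{-1,1\}$ and $+\infty$ elsewhere. There are
$3$-Lipschitz linear losses on which OG, with $w^0=0$ and any fixed $0<\eta\le1/6$, has
$\reg_f^T\ge2T/3$ whenever $6$ divides $T$.
\end{proposition}

\begin{proof}
Take $\prox_f(x)=1$ for $x\ge0$ and $\prox_f(x)=-1$ for $x<0$. Let $\ell^t(x)=g^tx$, with
$g^t$ of period $6$ as below. No projection is active, and the iterates are
\[
\begin{array}{c|rrrrrr}
  t \bmod 6 & 1 & 2 & 3 & 4 & 5 & 0\\ \hline
  g^t       & -3 & 2 & 1 & 3 & -2 & -1\\
  w^t/\eta  & 3 & 1 & 0 & -3 & -1 & 0\\
  x^t/\eta  & 1 & 6 & -1 & -1 & -6 & 1\\
  p^t       & 1 & 1 & -1 & -1 & -1 & 1
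\end{array}
\]
except that $x^1=0$. Over each period, $\sum g^tx^t\ge16\eta$ and $\sum g^tp^t=-4$, so the
regret grows by at least $4$.
\end{proof}

\appendix

\section{Comparison with \texorpdfstring{\cite{CDLWZ25}}{[CDLWZ25]}}\label{app:comparison}

Both proofs use the one-step inequality \eqref{eq:step}. It cannot be avoided in a proof
of the full theorem, since it is the case of \eqref{eq:envelope} in which $T=1$ and $f$ is
the indicator of a point. To get from there to \eqref{eq:regret}, the proof
in~\cite{CDLWZ25} does the following.
\begin{enumerate}
  \item It converts \eqref{eq:step} into a descent inequality for $M_f$, using the first
  part of its Lemma~1.
  \item It obtains a global minimizer of $f$ from compactness and lower semi-continuity,
  and deduces $\min f\le M_f\le\min f+D^2/2$. This is the second part of its Lemma~1.
  \item It recenters $M_f$ at $\min f$ and sums by parts. The upper bound from step~2
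  controls the initial and interior terms, and the lower bound controls the final term.
\end{enumerate}
We instead sum \eqref{eq:shift}.

The two arguments are related by duality. View $x^t$ as supplying, and $p^t$ as demanding,
$\lambda_t$ units of mass, with quadratic transport cost. Then $M_f$ and $-f$ are dual
potentials for this transport problem, and the earlier proof estimates them. Our proof
exhibits one competing transport plan, so no potential has to be bounded. The increments
$\lambda_t-\lambda_{t-1}$, which arise there from summation by parts, are here the amounts
that the competing plan sends to $p^T$. For a fixed step size they vanish after the first
round, and the plan is the plain cyclic shift.

\section{The Cyclic Shift for Mirror Descent}\label{app:md}

Let $\phi$ be differentiable and $1$-strongly convex on $\X$ with respect to a norm, now
denoted $\norm{\cdot}$, whose dual is $\norm{\cdot}_\star$. Write
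$D_\phi(y|x)=\phi(y)-\phi(x)-\ip{\nabla\phi(x),y-x}$. The iterates of Mirror Descent and
the Bregman proximal points of a proper $f$ are
\[
  x^{t+1}=\argmin_{y\in\X}\{\eta_t\ip{g^t,y}+D_\phi(y|x^t)\},\qquad
  p^t\in\argmin_{y\in\X}\{f(y)+D_\phi(y|x^t)\}.
\]

\begin{proposition}
For $\eta_1\ge\dots\ge\eta_T>0$, with the convention $1/\eta_0=0$,
\[
  \sum_{t=1}^T\ip{g^t,x^t-p^t}\le
  \sum_{t=1}^T\Big(\frac1{\eta_t}-\frac1{\eta_{t-1}}\Big)D_\phi(p^T|x^t)
  +\sum_{t=1}^T\frac{\eta_t}{2}\norm{g^t}_\star^2 .
\]
\end{proposition}

\begin{remark}
The first sum on the right equals $D_\phi(p^T|x^1)/\eta$ for a fixed step size, and is
always at most $\max_{t\in[T]}D_\phi(p^T|x^t)/\eta_T$. This recovers both bounds for
compact sets in~\cite[Appendix~C]{CDLWZ25}.
\end{remark}

\begin{proof}
First-order optimality of $x^{t+1}$ gives
\[
  \eta_t\ip{g^t,x^{t+1}-p^t}\le D_\phi(p^t|x^t)-D_\phi(p^t|x^{t+1})-D_\phi(x^{t+1}|x^t).
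\]
Young's inequality and strong convexity give
$\eta_t\ip{g^t,x^t-x^{t+1}}\le\frac{\eta_t^2}{2}\norm{g^t}_\star^2+D_\phi(x^{t+1}|x^t)$.
Adding the two and dividing by $\eta_t$ yields \eqref{eq:step}, with $2D_\phi(p|x)$ in
place of each $\norm{x-p}^2$ and $\norm{g^t}_\star$ in place of $\norm{g^t}$. Inequality
\eqref{eq:shift} holds under the same replacement, with $2D_\phi(p^T|x^t)$ in place of
$D^2$. Sum both over $t\in[T]$ as before, and drop the nonpositive term
$-D_\phi(p^T|x^{T+1})/\eta_T$.
\end{proof}

\end{document}
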